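\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,booktabs}
\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\ret}{\textsc{Retreat}}
\newcommand{\replan}{\textsc{Replan}}

\begin{document}
\title{The exact competitive ratio of open online TSP on the half-line,
and new bounds for dial-a-ride}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Open online TSP and dial-a-ride on the half-line}
\institute{}
\maketitle

\begin{abstract}
In open online TSP, a server has to visit points that are revealed over time and
wants to finish as early as possible. We determine the competitive ratio of this
problem on the half-line: it is the positive root $\rho^*\approx1.6588$ of
$4\rho^4+3\rho^2-16\rho-12$. The previous bounds were $1.6463$ and $1.75$, and
this was the last unresolved case of deterministic online TSP on the line or
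half-line. For the more general dial-a-ride problem, we raise the non-preemptive
lower bound on the half-line from $1.9$ to $2$. We also show that the classical
algorithm \replan{} has competitive ratio exactly $3$ for unit capacity, for
unbounded capacity, and in the preemptive setting.
\end{abstract}

\section{Introduction}

An instance of open online dial-a-ride is played in a metric space with an
origin. A server of capacity $c\in\mathbb N\cup\{\infty\}$ starts in the origin
at time $0$, travels at speed at most $1$, and may turn around at any moment. A
\emph{request} $(a,b;t)$ becomes known at time $t$. From then on it may be loaded
at $a$, and it is served once it is unloaded at $b$. The cost of a solution is
the time at which the last request is served. The word \emph{open} means that the
server need not return to the origin.

In the \emph{preemptive} version, a request may be put down on the way and
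collected again later. In the \emph{non-preemptive} version this is forbidden. If
$a=b$ for every request, the server only has to visit points. This special case
is \emph{online TSP}, and we abbreviate $(x,x;t)$ by $(x;t)$.

All algorithms in this paper are deterministic. An algorithm is
\emph{$\rho$-competitive} if its cost on every finite request sequence is at most
$\rho$ times the offline optimum $\opt$. Its \emph{competitive ratio} is the
infimum of all such $\rho$. The competitive ratio of a problem is the infimum
over all algorithms.

\subsubsection*{Our results.}

Balig\'acs, Disser, Soheil and Weckbecker~\cite{lazy} analyzed the algorithm
\textsc{Lazy} on general metric spaces and on the half-line
$\mathbb R_{\ge0}$. On the half-line, the best possible ratio has remained
unknown even for online TSP~\cite{halfline}. Our main result settles this case
(see Table~\ref{tab}).

\begin{table}[t]
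\centering
\begin{tabular}{l@{\quad}c@{\quad}c@{\qquad}c@{\quad}c}
\toprule
&\multicolumn{2}{c}{old bounds}&\multicolumn{2}{c}{new bounds}\\
problem on the half-line&lower&upper&lower&upper\\
\midrule
TSP&1.6463~\cite{halfline}&1.75~\cite{halfline}&\textbf{1.6588}&\textbf{1.6588}\\
preemptive dial-a-ride&1.6463&2.366~\cite{lazy}&1.6588&---\\
non-preemptive, $c<\infty$&1.9~\cite{lipmann}&2.366~\cite{lazy}&\textbf{2}&---\\
\bottomrule
\end{tabular}
\medskip
\caption{Bounds for the open problems on the half-line. The bold entries are
Theorems~\ref{thm:main} and~\ref{thm:darp}. The preemptive lower bounds follow
from those for TSP.}\label{tab}
\end{table}

\begin{theorem}\label{thm:main}
The competitive ratio of open online TSP on the half-line is the unique positive
root $\rho^*\approx1.6588$ of $4\rho^4+3\rho^2-16\rho-12$. It is attained by the
algorithm \ret{} of Section~\ref{sec:alg}.
\end{theorem}

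Both bounds are new. They rest on the same phenomenon: a server that heads for a
distant request is safe if it is early enough or late enough, but not in between.
Accordingly, \ret{} sometimes walks away from the only unserved request in order
to arrive late.

One step of the lower bound also applies to dial-a-ride.

\begin{theorem}\label{thm:darp}
For every finite capacity, non-preemptive open online dial-a-ride on the
half-line has competitive ratio at least $2$.
\end{theorem}

Finally, we consider \replan{}. At every release, this algorithm switches to a
shortest way of serving all remaining requests from its current position and
load. Its competitive ratio was known to lie between $2.5$~\cite{ausiello} and
$4$~\cite{birx}, and a tight analysis is pointed out as open in~\cite{lazy}.

\begin{theorem}\label{thm:replan}
For every capacity, with or without preemption, \replan{} has competitive ratio
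at least $3$ on the half-line. It is $3$-competitive on every metric space if
$c=1$, if $c=\infty$, or if preemption is allowed.
\end{theorem}

We do not determine the competitive ratio of open dial-a-ride itself, either on
the half-line or on general metric spaces. The ratio of non-preemptive \replan{}
for $1<c<\infty$ also remains open.

\subsubsection*{Related work.}

Online TSP was introduced by Ausiello et al.~\cite{ausiello}. For the closed
variant, in which the server must return, the competitive ratio is $2$ on general
metric spaces~\cite{ausiello}, about $1.64$ on the line~\cite{ausiello,bjelde},
and $1.5$ on the half-line~\cite{blom}. For the open variant it is about $2.04$
on the line~\cite{bjelde}, and the best published upper bound on general metric
spaces is $1+\sqrt2$~\cite{bonifaci}. Closed dial-a-ride has competitive ratio
$2$ on general metric spaces~\cite{ascheuer,feuerstein}. For open dial-a-ride,
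the published bounds are $2.0585$~\cite{bds} and $2.457$~\cite{lazy}.

The work closest to ours is by Balig\'acs, Disser and Thelen~\cite{halfline}.
They improved Lipmann's lower bound of $1.627$~\cite{lipmann} for open TSP on the
half-line and gave the $1.75$-competitive algorithm \textsc{LeftGuard}. From
\textsc{LeftGuard} we take the ideas of moving before the first request appears,
of keeping the position below a fixed fraction of the time, and of reacting only
to the two outermost requests.

The threat of requesting a point again just after the server has left it
underlies the critical requests of Bjelde et al.~\cite{bjelde}, and our two
lower-bound lemmas are variations on it. Using a full load to commit the server,
as in Theorem~\ref{thm:darp}, is taken from~\cite{bds}. Luring a server outward
by a chain of nearby requests, as in Theorem~\ref{thm:replan}, is taken
from~\cite{smartstart}. To our knowledge, the upper bound of $3$ for \replan{}
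with $c=1$ already appears in Krumke's thesis~\cite{krumke}.

\section{Algorithm description and notation}\label{sec:alg}

We call the direction of the origin \emph{left}. For the position $p=p(t)$ of the
server at time $t$, let
\[
u=t+p\qquad\text{and}\qquad v=t-p .
\]
Neither quantity ever decreases. Moving left at unit speed keeps $u$ constant,
and moving right at unit speed keeps $v$ constant. We call $v$ the \emph{delay}.
For a request $L=(l;t_L)$, let $v_L=t_L-l$.

A \emph{schedule} $\pi$ is an offline trajectory that serves all requests
released so far. Its duration is $|\pi|$, and it serves each request at the first
opportunity. We write $\opt(t)$ for the optimum over the requests released up to
time $t$.

Given $\rho$, we use the constants
\[
\beta=\rho-1,\quad
\gamma=\frac{3+\beta}{2\beta\rho},\quad
\lambda=2-\gamma,\quad
\kappa=\rho\gamma-1=\frac{3-\beta}{2\beta},\quad
K=2\beta+(2-\beta)\lambda,
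\]
and $T^\circ=\rho(K+\beta)/2-(1-\beta)(1-\lambda)$. Substituting and expanding
gives the identity
\begin{equation}\label{eq:id}
(2\beta-1)\,T^\circ-\bigl(1-(2-\beta)\lambda\bigr)
=\frac{4\rho^4+3\rho^2-16\rho-12}{4\rho}.
\end{equation}
For $\rho=\rho^*$, both sides vanish, and to four decimals
\begin{gather*}
\beta=0.6588,\quad 1/\rho=0.6028,\quad \gamma=1.6740,\quad \lambda=0.3260,\\
\kappa=1.7769,\quad K=1.7548,\quad T^\circ=1.7719 .
\end{gather*}
In the rest of this section and in Section~\ref{sec:upper}, we set $\rho=\rho^*$.

The algorithm ignores a request $(x;t)$ until time $\max\{x,t\}$. This does not
change the optimum, so we may assume that $x\le t$ for every request.
Simultaneous requests are processed one at a time, and a request counts as
released once it has been processed.

The algorithm stores the following data.
\begin{itemize}
\item The \emph{target} $R=(r;t_R)$ is a rightmost unserved request. It exists
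only while some unserved request lies to the right of the server.
\item The \emph{anchor} $L=(l;t_L)$ is a leftmost unserved request whenever some
unserved request lies to the left of the server. It remains stored after it has
been served. Initially it is the dummy request $(0;0)$, which counts as served.
\item A \emph{delay bound} $h$, which is $\infty$ when there is no target, and a
\emph{mode}, which is early or late.
\end{itemize}
The anchor defines a second bound on the delay,
\[
g(t)=\min\{\beta t+v_L,\ 2\beta t-\beta l\}\ \ge\ \beta t .
\]
When there is a target, we call the server \emph{low} if
\[
u+r\le\rho\max\{t,\ t_R+r\}.
\]
A low server could still afford to visit the origin before going to the target.

\medskip\noindent\textbf{Algorithm} \ret{}.

\smallskip\noindent\emph{Movement.} Let $f(t)=\min\{t,g(t),h\}$. While $v<f(t)$,
move left at unit speed. Otherwise, move so as to keep $v=f(t)$.

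\smallskip\noindent\emph{Upon a request.} If it lies in the closed interval
spanned by the server and the other unserved requests, change nothing. Otherwise,
it becomes the target if it lies to the right of this interval, and the anchor if
it lies to the left. If there is a target now, perform an \emph{update} by the
first rule that applies.
\begin{enumerate}
\item[(R1)] If $L$ is served, set $h=\max\{v,\beta t_R\}$. The mode is early.
\item[(R2)] If $u\le\rho t_R-(1-\beta)r+(2-\beta)l$, set
$h=\max\{u-2l,\beta t_R\}$. The mode is early.
\item[(R3)] If $\opt(t)\ge\gamma r$ and the server is low, set
$h=\max\{u-2l,\beta t_R,\kappa r\}$. The mode is late.
\item[(R4)] Otherwise the mode is early. Set $h=v$ if $\opt(t)\ge\gamma r$, and
$h=\max\{v,v^\circ\}$ if not, where
\[
v^\circ=\frac{(2-2\beta)r-(2-\beta)l}{2\beta-1}.
\]
\end{enumerate}

The value $u-2l$ is the delay with which the server reaches $l$ if it goes there
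at once. Thus (R2) and (R3) send the server to the anchor first. We will see that
(R4) sends it to the target first.

The movement rule is well defined. No update sets $h$ below $v$, and a new anchor
satisfies $v<t-l\le g(t)$. Between events, $f$ is nondecreasing with slope at most
$2\beta<2$, so the server can follow it. Hence $v\le f(t)$ at all times.

\section{Where the constant comes from}

This section is informal and is not used in the proofs.

Suppose that the server heads for a request $(r;r)$. The optimum can collect a
new request at $x<r$ on its way back from $r$, by time $2r-x$. If the delay is at
most $2\beta r-\beta x$, the server can afford to do the same. This is the early
mode. With a larger delay, the dangerous moment comes halfway between $x$ and
$r$, where turning around costs as much as going on. This moment becomes harmless
again once the delay is at least $\kappa r$. The server can afford so large a
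delay only if $\opt\ge\gamma r$. This is the late mode.

Now let the server head for $(1;1)$, and request a point slightly above $\lambda$
as soon as $u$ slightly exceeds $K$. If the server turns around, it can be
neither early nor late afterwards. So it goes on and reaches $1$ at some time
$T$. It needs $T\le T^\circ$, since otherwise a sequence of requests just beyond
$1$ defeats it. It also needs $(2\beta-1)T\ge1-(2-\beta)\lambda$, since otherwise
it can be neither early nor late for a new request $(T;T)$. By~\eqref{eq:id},
these two demands become compatible exactly at $\rho^*$.

\section{Analysis of the algorithm}\label{sec:upper}

For a schedule $\pi$, let $m(\pi)\le r$ be the leftmost position of $\pi$ from
the moment at which it serves the target $R$.

\begin{definition}
A number $s$ is \emph{safe} for $R$ if $s+2r-m(\pi)\le\rho|\pi|$ for every
schedule $\pi$.
\end{definition}

Every number below a safe number is safe. A safe number stays safe when further
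requests are released. If $s$ is safe, then $s+r\le\rho\opt(t)$.

\begin{definition}
An update is \emph{good} if the following hold directly after it.
\begin{enumerate}
\item[a)] We have $h\ge\beta t_R$.
\item[b)] In early mode, $h$ is safe. In late mode, $h+r\le\rho\opt(t)$ and
$v_L\ge\beta r/\rho$.
\item[c)] If (R4) was used, then the update was caused by a new anchor,
$h<u-2l$, and
\begin{align}
h+2r-2l&\le v_L+\beta(v_L+r),\label{eq:c1}\\
h+2r&\le(2-\beta)l+2\beta\max\Bigl\{h+r,\ \frac{v_L}{\gamma-1}\Bigr\}.
\label{eq:c2}
\end{align}
\end{enumerate}
\end{definition}

We show by induction that every update is good. Accordingly, the following
statements assume that all earlier updates were good.

\begin{observation}\label{obs}
At all times, $p\le t/\rho$, and hence $u\le(1+1/\rho)t\le\rho t$. If there is a
target and $u>(1+1/\rho)t_R$, then $v\ge\beta t_R$.
\end{observation}
\begin{proof}
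Whenever the server is not moving left at unit speed, we have $v=f(t)$. Then
either $v\ge\beta t$, or $v=h\ge\beta t_R\ge\beta r\ge\beta p$. In both cases
$v\ge\beta p$, that is, $p\le t/\rho$. Moving left preserves this inequality.

A request becomes the target only at its release, when $u\le(1+1/\rho)t_R$. If
$u$ has grown since then, there was a moment with $v=f(t)\ge\beta t_R$, and $v$
does not decrease. \qed
\end{proof}

We use the following criterion for safety.

\begin{lemma}\label{lem:safe}
The number $\beta t_R$ is safe. So is every $s$ with
\[
\text{\rm(i)}\ \ s\le\rho t_R-(1-\beta)r-\beta l
\qquad\text{and}\qquad
\text{\rm(ii)}\ \ s+r\le\rho\max\{t_R,\ v_L+r\}.
\]
Condition {\rm(i)} alone gives the required inequality for all schedules with
$m(\pi)\le l$.
\end{lemma}
\begin{proof}
Let $m=m(\pi)$. We always have $|\pi|\ge t_R+r-m$. Since
$\beta t_R+r\le\rho t_R$, the first claim follows. If $m\le l$, then (i) gives
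\[
s+2r-m\le\rho t_R+\rho r-\beta l-m\le\rho(t_R+r-m)\le\rho|\pi|.
\]
If $m>l$, then $\pi$ serves $L$ before $R$. Hence
$|\pi|\ge\max\{t_R,v_L+r\}+r-m$, and (ii) applies. \qed
\end{proof}

Next, we show that a late server can always afford either to turn around or to go
on.

\begin{lemma}\label{lem:late}
While there is a target and the mode is late, the server is low or
$v+2r\le\rho t$.
\end{lemma}
\begin{proof}
The server is low when (R3) is applied, and it stays low while it moves left at
unit speed. So suppose that $v=f(t)$, and let $M=\max\{t,t_R+r\}$. Note that
$t\le M$ and $l\le r\le M/2$.

If $v=t$, then $u+r\le1.5M$. If $v=g(t)$, then $v_L\ge\beta r/\rho$ gives
\begin{align*}
u+r&=\max\{(2-\beta)t+r-v_L,\ (2-2\beta)t+\beta l+r\}\\
&\le\max\Bigl\{2-\beta+\frac1{2\rho},\ 2-2\beta+\frac\rho2\Bigr\}M\le1.65M .
\end{align*}
In both cases the server is low.

If $v=h\ge\kappa r$, then $\beta v\ge(3-\beta)r/2$. For $p\le r/2$, this gives
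$\beta v\ge r+(1-\beta)p$, which is equivalent to $u+r\le\rho t$. For $p\ge r/2$,
it gives $\beta v+\rho p\ge2r$, which is equivalent to $v+2r\le\rho t$. \qed
\end{proof}

We now describe how an anchor gets served. Call an anchor \emph{deferred} if (R4)
was applied at its release. In this case let $U=h+2r$, for the values of $h$ and
$r$ at that moment. Otherwise, call the anchor \emph{direct} and let $U=u(t_L)$.

\begin{lemma}\label{lem:anchor}
As long as $L$ is the anchor and is unserved, the following hold.
\begin{enumerate}
\item[a)] The server moves left at unit speed, with one exception. If $L$ is
deferred and $v$ reaches the bound $h$ set by (R4), then the server moves right at
unit speed until the target is served or replaced. In particular, $u\le U$, and
$L$ is served by time $U-l$ unless it is replaced.
\item[b)] We have $u\le(2-\beta)l+2\beta\max\{t,\ v_L/(\gamma-1)\}$.
\end{enumerate}
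\end{lemma}
\begin{proof}
a) We have $U-l\le(1+2\beta)t_L$. For a direct anchor this follows from
Observation~\ref{obs}. For a deferred anchor it follows from~\eqref{eq:c1} and
$r\le t_R\le t_L$. Up to time $(1+2\beta)t_L$ we have $(1-\beta)t\le t_L$, and
therefore
\[
v<t-l\le\min\{t,g(t)\}.
\]
So only $h$ can stop the server from moving left. Rules (R2) and (R3) set
$h\ge u-2l$, which lets the server reach $l$. Rule (R4) sets $h<u-2l$, and it is
not applied when the target is replaced. This gives the stated movement.

b) At time $t_L$ we have $u\le(1+1/\rho)t_L\le Kt_L$. If $l\ge\lambda t_L$, the
right-hand side of b) is at least $(2-\beta)l+2\beta t_L\ge Kt_L$. If
$l<\lambda t_L$, it is at least $(2-\beta)l+2\beta(t_L-l)/(\gamma-1)$. This
expression decreases in $l$ and equals $Kt_L$ at $l=\lambda t_L$. So b) holds at
time $t_L$.

Moving left preserves b). While the server moves right, its left-hand side grows
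at rate $2$ and its right-hand side at rate at most $2\beta<2$. It therefore
suffices to check b) at the time $h+r$ at which the server would reach the
target, and this is~\eqref{eq:c2}. \qed
\end{proof}

The induction step has two cases. The first is where the value of $\rho^*$ is
needed.

\begin{lemma}\label{lem:left}
An update caused by a new anchor is good.
\end{lemma}
\begin{proof}
Here $t=t_L\ge t_R$ and $l<p<r$. In either order of serving $L$ and $R$,
\begin{equation}\label{eq:opt}
\opt(t)\ge\max\{t,\ t_R+r-l\}.
\end{equation}

Suppose that (R2) is used. Its condition is (i) for $s=u-2l$, and (ii) follows
from $u\le\rho t$. So $h$ is safe by Lemma~\ref{lem:safe}.

Suppose that (R3) is used. Since the server is low,
\[
u-2l+r\le\rho\max\{t,t_R+r\}-2l\le\rho\opt(t).
\]
Moreover, $\beta t_R+r\le\rho t_R$ and $\kappa r+r=\rho\gamma r\le\rho\opt(t)$.
Finally, $v_L>v\ge\beta t/\rho\ge\beta r/\rho$ by Observation~\ref{obs}.

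It remains to consider (R4). We first note that $v$ is safe. If the mode was
early before the update, this holds because $v$ is at most the old value of $h$.
If it was late, then $\opt(t)\ge\gamma r$, so the server is not low.
Lemma~\ref{lem:late} then gives $v+2r\le\rho t\le\rho\opt(t)$, and $v$ is safe
again. Also, $v<u-2l$.

Inequality~\eqref{eq:c1} is equivalent to $h\le\chi$, where
\[
\chi=\rho t-(2-\beta)r+(1-\beta)l .
\]
Since $\beta t+p=\beta u+(1-\beta)p$ and $p>l$, we have $v\le\chi$ whenever
\begin{equation}\label{eq:chi}
\beta u+2(1-\beta)l\ge(2-\beta)r .
\end{equation}

\emph{Case 1: $\opt(t)<\gamma r$.} By~\eqref{eq:opt} and $r\le t_R$, we have
$l>t_R-(1-\lambda)r\ge\lambda t_R$. As (R2) does not apply,
\[
u>2\beta t_R+(2-\beta)l>Kt_R .
\]
So $v\ge\beta t_R$ by Observation~\ref{obs}, which proves a).
Inequality~\eqref{eq:chi} holds because
$\beta K+2(1-\beta)\lambda>1.37>2-\beta$.

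Next, $t=(u+v)/2>(K+\beta)r/2$. Together with $l>\lambda r$ and~\eqref{eq:id},
this yields
\[
\chi\ \ge\ (T^\circ-1)\,r\ =\ \frac{2-2\beta-(2-\beta)\lambda}{2\beta-1}\,r
\ \ge\ v^\circ .
\]
Thus $h\le\chi$, which is~\eqref{eq:c1}. By the definition of $v^\circ$, the
inequality $h\ge v^\circ$ is equivalent to $h+2r\le(2-\beta)l+2\beta(h+r)$. This
gives~\eqref{eq:c2}.

If $h=v$, we are done. Otherwise $h=v^\circ>0$, which forces $l<0.51r$. Then
\[
h\le(T^\circ-1)r<0.98r<\rho t_R-(1-\beta)r-\beta l<u-2l,
\]
where the last step holds because (R2) does not apply. This proves $h<u-2l$ and
condition (i). Condition (ii) holds since $h+r\le\chi+r\le\rho t\le\rho(v_L+r)$.
So $h$ is safe.

\emph{Case 2: $\opt(t)\ge\gamma r$.} Now $h=v$, and the server is not low. Hence
\begin{equation}\label{eq:high}
u>\rho t_R+\beta r\ge(1+2\beta)r .
\end{equation}
Observation~\ref{obs} gives $v\ge\beta t_R\ge\beta r$, which proves a).
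Inequality~\eqref{eq:chi} holds because $\beta(1+2\beta)>1.52>2-\beta$.

To prove~\eqref{eq:c2}, we may assume that $v+2r>(2-\beta)l+2\beta(v+r)$. This
implies $l<0.51r-0.236v$. By~\eqref{eq:high}, $t=(u+v)/2>1.158r+v/2$. Since
$2\beta/(\gamma-1)>1.95$, we obtain
\begin{align*}
(2-\beta)l+\frac{2\beta v_L}{\gamma-1}
&\ge1.341\,l+1.95(t-l)\ \ge\ 2.258r+0.975v-0.609\,l\\
&\ge1.947r+1.118v\ \ge\ 2r+v .
\end{align*}
The last step uses $v\ge\beta r$. \qed
\end{proof}

\begin{lemma}\label{lem:right}
An update caused by a new target is good.
\end{lemma}
\begin{proof}
Here $t=t_R\ge r$, so $\rho t_R-(1-\beta)r\ge2\beta t$.

If $L$ is served, (R1) is used. The bound $v\le2\beta t-\beta l$ gives (i) for
$s=v$, and the bound $v\le\beta t+v_L$ gives (ii). So $h$ is safe.

From now on, let $L$ be unserved.

\smallskip\noindent\emph{Claim: Every schedule $\pi$ that serves $L$ before $R$
satisfies}
\begin{equation}\label{eq:claim}
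u-2l+2r-m(\pi)\le\rho|\pi| .
\end{equation}
Let $m=m(\pi)$, and let $\tau\ge\max\{t,v_L+r\}$ be the time at which $\pi$
serves $R$. Since $|\pi|\ge\tau+r-m$, it suffices to show that
$u-2l+r\le\rho\tau$. This holds in particular if
\begin{equation}\label{eq:suff}
u-2l\le v_L+\beta\tau .
\end{equation}
If $L$ is direct, then $u-2l=v_L+p(t_L)-l\le v_L+t/\rho$, and~\eqref{eq:suff}
follows from $1/\rho<\beta$.

So let $L$ be deferred, and let $R'=(r';t')$ have been the target at time $t_L$.
By~\eqref{eq:c1},
\begin{equation}\label{eq:def}
u-2l\le U-2l\le v_L+\beta(v_L+r').
\end{equation}
If $r\ge r'$, this implies~\eqref{eq:suff}. Suppose therefore that $z=r'-r$ is
positive. Then $R'$ has already been served. By Lemma~\ref{lem:anchor}, this
happened at time $T=U-r'$, and the server has moved left since. Hence $u=U$, and
$p<r$ gives $t>T+z$.

Assume first that $\pi$ serves $R'$ after $L$. Consider a time, at or after
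$\tau$, at which $\pi$ is at $m$. If $R'$ is served by then, we have
$|\pi|\ge(v_L+r')+(r'-m)$. If it is served later, we have
$|\pi|\ge\tau+(r-m)+(r'-m)$. In both cases $|\pi|\ge v_L+r'+r-m$,
and~\eqref{eq:def} yields~\eqref{eq:claim}.

Assume now that $\pi$ serves $R'$ before $L$. With $d=r'-l$, we have
\[
\tau\ge t>T+z\qquad\text{and}\qquad\tau\ge t'+d+(r-l)\ge r'+2d-z .
\]
If $L$ was deferred in Case~1 of Lemma~\ref{lem:left}, then $d<(1-\lambda)r'$,
and so $(2-2\beta)d\le\beta r'$. Consequently,
\[
u-2l+r=(T+z)+2(d-z)\le\tau+\beta(r'+2d-z)\le\rho\tau .
\]
If $L$ was deferred in Case~2, let $q=2r'-p(t_L)-l\le2r'$. Since (R4) set
$h=v(t_L)$, we have $u-2l=v_L+q$. Adding the two bounds on $\tau$ gives
$2\tau\ge T+r'+2d=u(t_L)+2q$. By~\eqref{eq:high},
\[
\beta\tau\ge\tfrac12\beta(1+2\beta)r'+\beta q\ge2(1-\beta)r'+\beta q\ge q,
\]
which is~\eqref{eq:suff}. This proves the claim.

\smallskip
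If (R2) is used, then $u-2l$ is safe. Indeed, Lemma~\ref{lem:safe} covers the
schedules with $m(\pi)\le l$, and the claim covers all others.

If (R2) does not apply, then $u>2\beta t+(2-\beta)l$. Lemma~\ref{lem:anchor}~b)
now gives $v_L>(\gamma-1)t\ge(\gamma-1)r\ge\beta r/\rho$. Hence
$\opt(t)\ge v_L+r\ge\gamma r$. The server is low because $u\le\rho t$. So (R3) is
used, and it remains to show that $u-2l+r\le\rho|\pi|$ for every schedule $\pi$.
If $\pi$ serves $L$ before $R$, this follows from the claim. Otherwise it follows
from $|\pi|\ge t+r-l$ and $u\le\rho t$. \qed
\end{proof}

\begin{proposition}\label{prop:upper}
\ret{} is $\rho^*$-competitive.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:left} and~\ref{lem:right}, all updates are good. Consider the
moment at which the server serves its last request. If that request was released
at the same moment, the cost is at most $\opt$. Otherwise, the target or the
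anchor is served at that moment.

The target is served by time $h+r\le\rho\opt$. The anchor is served by time
$U-l$, which is at most $\rho t_L\le\rho\opt$ if the anchor is direct.

For a deferred anchor, take $h$ and $R$ as at its release, and let $\pi$ be an
optimal schedule for the whole sequence. If $m(\pi)\le l$, then
$U-l\le\rho|\pi|$ because $h$ is safe. Otherwise $\pi$ serves $L$ before $R$, so
$|\pi|\ge v_L+r$. Then~\eqref{eq:c1} gives
$U-l\le t_L+\beta(v_L+r)\le\rho|\pi|$. \qed
\end{proof}

\section{Lower bounds on the half-line}\label{sec:lower}

In this section we fix an arbitrary $\rho$-competitive algorithm with $1<\rho<2$.
The constants of Section~\ref{sec:alg} refer to this $\rho$. Our first lemma
limits how late the server can be when it leaves a request behind. It holds for
both TSP and dial-a-ride.

\begin{lemma}\label{lem:chase}
Let $L=(l;t_L)$ be a request with $v_L\ge0$, and let $r>l$. Suppose that the
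trajectory which waits in the origin until time $v_L$ and then moves right at
unit speed has served all released requests when it reaches $r$. If the server is
at $r$ at time $T$ and $L$ is unserved, then $\Phi(T,r)\le0$, where
\[
\Phi(t,x)=t+x-2l-v_L-\beta\max\{t,\ v_L+x\}.
\]
\end{lemma}
\begin{proof}
Since $\beta<1$, the function $\Phi$ is strictly increasing in both arguments.
Suppose that $\Phi(T,r)>\eta>0$, and let $t_1=T$ and $x_0=r$. At time $t_i$, the
server is at $x_{i-1}$ and $L$ is unserved. We release a request at
\[
x_i=\max\{x_{i-1},\ t_i-v_L\}+\eta .
\]
The trajectory from the statement shows that $\opt\le v_L+x_i$. If the server
visits $l$ before $x_i$, its cost is at least
\[
t_i+x_{i-1}+x_i-2l=\rho(v_L+x_i)+\Phi(t_i,x_{i-1})-\beta\eta>\rho\opt .
\]
So it reaches $x_i$ first, at a time that we call $t_{i+1}$. Its cost is then at
least $t_{i+1}+x_i-l\ge2x_i-l$. Since $x_i\ge r+i\eta$ and $\rho<2$, this exceeds
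$\rho(v_L+x_i)$ for large $i$, a contradiction. \qed
\end{proof}

\subsection{Online TSP}

The next lemma shows that a server which cannot afford to be late has to be
early.

\begin{lemma}\label{lem:barrier}
Let $0\le l<r/2$. Suppose that the request $(r;r)$ is released and unserved, that
every released request $(x;t)$ satisfies $l\le x\le r$ and $t+x\le2r$, and that
the optimum for these requests is less than $\gamma r$. If the server is at $l$,
then its delay satisfies
\[
v\le\max\Bigl\{2\beta r-\beta l,\ \frac{3\beta r}{3-2\beta}\Bigr\}.
\]
\end{lemma}
\begin{proof}
Suppose that the delay is larger. Without further requests, the server reaches
$r$ before time $\rho\gamma r$, so $v<\kappa r$ until then. Let
$x(t)=\min\{l,\max\{0,2r-t\}\}$. By continuity, there is a time $t$ before the
arrival at $r$ at which $p=(r+x(t))/2$. At that time we release a request at
$x=x(t)$.

Going to $r$ and then back to $x$ shows that $\opt\le\max\{t,2r-l\}$. In either
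order, the server needs until time $C=t+\frac32(r-x)$. We show that $C>\rho\opt$.
\begin{itemize}
\item If $t\le2r-l$, then $x=l$ and $C=v+2r-l$. This exceeds $\rho(2r-l)$
because $v>2\beta r-\beta l$.
\item If $2r-l<t\le2r$, then $x=2r-t$, so $t=r+2v/3$ and $C=t+v$. This exceeds
$\rho t$ because $v>3\beta r/(3-2\beta)$.
\item If $t>2r$, then $x=0$ and $t=v+r/2<(\kappa+\frac12)r=3r/(2\beta)$. Hence
$C=t+\frac32r>\rho t$.
\end{itemize}
In each case we obtain a contradiction. \qed
\end{proof}

\begin{proposition}\label{prop:lower}
No algorithm for open online TSP on the half-line is $\rho$-competitive for
$\rho<\rho^*$.
\end{proposition}
\begin{proof}
We may assume that $\rho$ is as close to $\rho^*$ as we like. The right-hand side
of~\eqref{eq:id} is negative. We can therefore choose $l>\lambda$ and
$K'>2\beta+(2-\beta)l$, as close to $\lambda$ and $K$ as we like, such that
\begin{equation}\label{eq:choice}
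(2\beta-1)\Bigl(\rho\,\frac{K'+\beta}2-(1-\beta)(1-l)\Bigr)<1-(2-\beta)l .
\end{equation}
The numerical estimates below hold by closeness to the values in
Section~\ref{sec:alg}. In particular, $3\beta/(3-2\beta)<1.18$.

We have $p(1)\le\beta$, since otherwise the single request $(0;1)$ defeats the
algorithm. We release $(1;1)$. Without further requests, the server reaches $1$
by time $\rho$, so $1-\beta\le v\le\beta$ from time $1$ until it arrives. During
this period $u$ grows from at most $\rho<K'$ to at least $2>K'$. Let $t_L$ be the
first time with $u=K'$, and let $v_0=v(t_L)$. Then
\[
t_L=\frac{K'+v_0}2\le\frac{K'+\beta}2<1.21
\qquad\text{and}\qquad
l<p(t_L)=\frac{K'-v_0}2<1 .
\]
We release $L=(l;t_L)$. Now $\opt\le2-l<\gamma$.

\emph{Case 1: The server visits $l$ before $1$.} From this visit on, its delay is
at least $K'-2l>2\beta-\beta l$. In particular, it reaches $1$ only after time
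$2-l$.

If the visit happens before time $2-l$, we release $(l;2-l)$, which keeps
$\opt\le2-l$. The server must serve this request before it reaches $1$, since
otherwise its cost exceeds $(2\beta-\beta l)+2-l=\rho(2-l)$.

In either case, the server is at $l$ at some time $t\ge2-l$ while $(1;1)$ is
unserved. Its delay is then at least $2-2l>1.34$. This contradicts
Lemma~\ref{lem:barrier} with $r=1$.

\emph{Case 2: The server reaches $1$ first, at time $T$.} Then
$T\ge1+v_0>1.34$. Let $T_0=\rho t_L-(1-\beta)(1-l)$. Since
$\beta t_L<0.8<(2-\beta)(1-l)$, we have $T_0\le v_L+1$, and thus $\Phi(T_0,1)=0$.
Lemma~\ref{lem:chase} gives $T\le T_0$. By~\eqref{eq:choice},
\begin{equation}\label{eq:T}
(2\beta-1)T<1-(2-\beta)l,
\end{equation}
and in particular $T<1.78$.

We release $(T;T)$. Since $v_L=(K'+v_0)/2-l\le T/2+0.053$, we have
\[
\opt\le v_L+T\le1.5T+0.053<\gamma T .
\]
If the server reaches the point $T$ before $l$, it does so at time $2T-1$ or
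later. As $2T-1<1.5T$, we have
\[
\Phi(2T-1,T)\ge3T-1-2l-v_L-\beta(1.5T+0.053)>1.5T-1.75>0,
\]
which contradicts Lemma~\ref{lem:chase}.

So the server visits $l$ first, with delay at least $T+1-2l$.
By~\eqref{eq:T}, this delay exceeds $2\beta T-\beta l$. It also exceeds $1.18T$,
because $T<1.78$ and $1-2l>0.34$. This contradicts Lemma~\ref{lem:barrier} with
$r=T$. \qed
\end{proof}

Propositions~\ref{prop:upper} and~\ref{prop:lower} together prove
Theorem~\ref{thm:main}.

\subsection{Non-preemptive dial-a-ride}

As in~\cite{bds}, we assume that a fully loaded server cannot serve a request
with $a=b$. If it could, we would use a very short ride in place of the request
$L$ below.

\begin{proof}[of Theorem~\ref{thm:darp}]
Suppose that an algorithm is $\rho$-competitive with $1<\rho<2$. We release $c$
copies of $(0,1;0)$, so that $\opt=1$. Two trips would take time $3$. The server
therefore loads all copies before it delivers any, and it loads the last one at
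some time $T\le\beta$.

For a small $\eta>0$, we release $L=(0;T+\eta)$. The server is full and cannot
serve $L$ before it reaches $1$, which happens at time $T+1$ or later. Offline,
one can wait in the origin until time $v_L=T+\eta$, serve $L$, and then carry all
copies to $1$. So Lemma~\ref{lem:chase} applies with $l=0$ and $r=1$. However,
$\beta(T+1)\le\beta\rho<2$, and hence
\[
\Phi(T+1,1)=2-\eta-\beta(T+1+\eta)>0
\]
for small $\eta$. This is a contradiction. \qed
\end{proof}

\section{Analysis of Replan}

For the lower bound, we lure the server outward and lay a chain of short rides
just behind it.

\begin{proof}[of Theorem~\ref{thm:replan}]
Let $n\ge3$. For $i=0,\dots,n$, we release the request $(i+1;i)$. For
$i=3,\dots,n$, we also release the ride $(i-3,i-2;i)$. A server that waits until
time $3$ and then moves right serves everything with capacity $1$. Hence
$\opt\le n+4$.

We claim that \replan{} is at position $i$ at time $i$ for all $i\le n+1$. This
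is clear for $i\le3$. Suppose that it holds up to some $i$ with $3\le i\le n$.
Then no ride has been touched, and the released rides cover $[0,i-2]$.

A route that visits $0$ before $i+1$ has length at least $2i+1$. A route that
visits $i+1$ before $0$ crosses every point of $(i,i+1)$ and of $(0,i-2)$ at
least twice, and every point of $(i-2,i)$ at least once. Its length is therefore
at least $2i$. Going to $i+1$, then to $0$, and then to $i-2$ attains this bound.
Every route that attains it starts by going straight to $i+1$, which proves the
claim.

From time $n+1$ on, \replan{} needs $(n+1)+(n-2)$ more time units, for a total of
$3n$. Letting $n\to\infty$ gives the lower bound.

For the upper bound, let $t\le\opt$ be the last release time, and let $\pi$ be an
optimal solution. It suffices to exhibit one way of finishing by time $3\opt$
from the state of \replan{} at time $t$.

If $c=\infty$, or if $c=1$ and the server is empty, it can return to the origin
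within time $t$ and follow $\pi$. With preemption, it can retrace its whole path
within time $t$, putting every undelivered request back at its starting position,
and then follow $\pi$. In these cases the cost is at most $2t+\opt$.

It remains to consider $c=1$ without preemption, where the server carries a
request from $a$ to $b$ that it loaded at time $t_0\le t$. A full server that
follows shortest routes goes straight to $b$, so it arrives at time
$t_0+d(a,b)$, where $d$ is the metric. From there it can follow the part of $\pi$
after this ride, return to the origin, and follow the part of $\pi$ before this
ride. The two parts together take at most $\opt-d(a,b)$, and the return takes at
most $\opt$. The cost is at most $t_0+2\opt\le3\opt$. \qed
\end{proof}

\end{document}
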